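\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title{From weak distributivity to a Maharam submeasure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Farah and Zapletal that a definable
c.c.c.\ $\gs$-ideal with a weakly distributive quotient is the null ideal of a
Maharam submeasure. The submeasure is read off a winning strategy in a game in
which one player offers clopen sets and the other says yes or no.
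\end{abstract}

Problem 163 of the Scottish Book, posed by von Neumann, asks if the countable
chain condition and weak distributivity make a complete Boolean algebra a measure
algebra. Since the work of Maharam (\cite{Mah}) it has been studied in two halves:
first find a strictly positive continuous submeasure, then replace it by a
measure. Talagrand showed that the second step can fail (\cite{Tal}). The first
step fails for a Suslin algebra (\cite{Mah}), but it is always possible under the
P-ideal dichotomy, by Balcar, Jech and Paz\'ak (\cite{BJP}) and Veli\v ckovi\'c
(\cite{Vel}). Farah and Zapletal carried it out for quotients of the Borel algebra
by definable ideals. This note contains a direct proof of their result.

\begin{theorem}[\cite{FZ}]\label{main}
Suppose that $I$ is a c.c.c.\ $\gs$-ideal of Borel subsets of $2^\gw$, and that
one of the following holds.
\begin{itemize}
\item[(a)] $I$ is analytic on $G_\delta$.
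\item[(b)] $I\in L(\R)$, and there are infinitely many Woodin cardinals below a
measurable cardinal.
\end{itemize}
Then $P_I$ is weakly distributive if and only if $I=\{A:\phi(A)=0\}$ for some
Maharam submeasure $\phi$.
\end{theorem}

Each of the earlier proofs known to us is a reduction to a substantial theorem.
The one in \cite{FZ} obtains the submeasure from Solecki's theory of analytic
P-ideals (\cite[Theorem~5.2]{Sol}), and in case (b) it also needs Todorcevic's
theorem that definable P-ideals are analytic (\cite[Theorem~4]{To:Def}). A second
route combines the consistency result of \cite{BJP} and \cite{Vel} with an
absoluteness argument. A third goes through Fremlin's characterization of Maharam
algebras by the weak distributivity game (\cite{Fr}, see also \cite[p.~261]{BJ}).
The moves of that game range over an uncountable set, and its determinacy requires
a separate argument (see \cite{Za} for such arguments).

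The proof below uses none of these results. Its one device is a game with
countably many possible moves. In case (a) a winning strategy is written down
explicitly, and all we need from descriptive set theory is that a nonempty analytic
set is a continuous image of $\gw^\gw$. In case (b) the large cardinals serve only
to make this single game determined.

Several of the ideas are borrowed. Lemma~\ref{L.dom} is the P-ideal property of
null sequences, due to Quickert and to Balcar, Jech and Paz\'ak (see \cite{BJP});
a version of it is the main step of \cite{FZ}. The last part of
Section~\ref{S.proof} is the Birkhoff--Kakutani metrization argument, as adapted
to Boolean algebras in \cite{Mah}, \cite{BGJ} and \cite{Je}. The closest
relatives of the remaining part are Todorcevic's theorem that the orthogonal of an
analytic P-ideal is countably generated (\cite{To:Gaps}) and the metrizability of
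countable analytic Fr\'echet groups (\cite{TU}). Discarding the nodes of a tree
that carry no cofinal set, as in Lemma~\ref{L.analytic}, is a familiar device in
that area (compare \cite{ST}), and extracting a countable base from a strategy
goes back to Gruenhage (\cite{Gr}). Our contribution is the particular game and
the short path through it.

\subsubsection*{Terminology}
We write $P_I$ for the Borel sets outside $I$, ordered by inclusion, and call $I$
c.c.c.\ when $P_I$ is. The ideal is \emph{analytic on $G_\delta$} if
$\{x:G_x\in I\}$ is analytic whenever $G\subseteq 2^\gw\times2^\gw$ is
$G_\delta$. A forcing is \emph{weakly distributive} if each function in $\gw^\gw$
that it adds lies below one from the ground model. A \emph{Maharam submeasure} is
a monotone, subadditive, real-valued function $\phi$ on the Borel sets such that
$\phi(\emptyset)=0$ and $\phi(\bigcap_nA_n)=\lim_n\phi(A_n)$ for decreasing
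sequences. Such a function is countably subadditive, since
$\bigcup_iA_i\setminus\bigcup_{i<k}A_i$ decreases to $\emptyset$.

A sequence $x=(x_n)$ of Borel sets is \emph{null} if $\limsup_nx_n$, the set of
points that lie in infinitely many terms, belongs to $I$. A null sequence stays
null if we pass to a subsequence, shrink its terms, prefix finitely many sets, or
take its termwise union with another null sequence. We say that $z$
\emph{dominates} $x$ if $x_n\subseteq z_n$ for all but finitely many $n$. The
countable algebra of clopen subsets of $2^\gw$ is denoted by $\C$, and
$\N\subseteq\C^\gw$ is the set of null sequences of clopen sets.

\section{The proof of Theorem~\ref{main}}\label{S.proof}

A Borel function $h\colon2^\gw\to\gw^\gw$ gives a $P_I$-name $\dot h$, where
$\dot h(i)=m$ has Boolean value $\{r:h(r)(i)=m\}$. By the c.c.c., every name for
an element of $\gw^\gw$ is equivalent to one of these. A condition $B$ forces
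$\dot h\leq u$ exactly when $h(r)\leq u$ for all $r\in B$ outside a set in $I$.
Weak distributivity therefore says:
\begin{itemize}
\item[$(*)$] for every Borel $h\colon2^\gw\to\gw^\gw$, the conditions on which
$h$ is bounded by a single $u\in\gw^\gw$ are dense in $P_I$.
\end{itemize}

One implication of the theorem is standard. Suppose that $I$ is the null ideal of
a Maharam submeasure $\phi$, and let $h$ and $B\in P_I$ be given. By continuity
choose $u(i)$ so that $D_i=\{r:h(r)(i)>u(i)\}$ has submeasure at most
$2^{-i-2}\phi(B)$. Then $B\setminus\bigcup_iD_i$ has submeasure at least
$\phi(B)/2$, and $h\leq u$ on it.

From here to the end of Section~\ref{S.Eve}, $I$ is c.c.c.\ and satisfies $(*)$.
These assumptions are used only in the next lemma.

\begin{lemma}\label{L.dom}
Any countably many null sequences $x^0,x^1,\dots$ are dominated by a single null
sequence $z$. If all the $x^i$ are in $\N$, then $z$ can be taken in $\N$.
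\end{lemma}

\begin{proof}
Let $E=\bigcup_i\limsup_nx^i_n\in I$. For $r\notin E$ let $h(r)(i)$ be the least
$m$ such that $r\notin x^i_n$ for all $n\geq m$, and let $h$ be zero on $E$. Take
a maximal antichain of conditions on which $h$ is bounded. It is countable, so its
union $B$ has complement in $I$, and one function $g\in\gw^\gw$ eventually exceeds
each of the bounds. Put
\[
z_n=\bigcup\{x^i_n: i\leq n\text{ and }g(i)\leq n\}.
\]
These unions are finite, and $z$ dominates every $x^i$. Let $r\in B\setminus E$.
An index $i$ with $h(r)(i)\leq g(i)$ puts $r$ into no $z_n$. There are only
finitely many other indices, and each puts $r$ into finitely many $z_n$. Hence $z$
is null.
\end{proof}

Say that a family $\U\subseteq\C$ \emph{approximates} a Borel set $A$ if there are
$C_n\in\U$ such that $(A\sd C_n)_n$ is null.

\begin{lemma}\label{L.approx}
{\rm(1)} If $\U_k$ approximates $A_k$ for every $k$, then there are $C_k\in\U_k$
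such that $(A_k\sd C_k)_k$ is null. {\rm(2)} $\C$ approximates every Borel set.
\end{lemma}

\begin{proof}
(1) Take $C^k_n\in\U_k$ such that $(A_k\sd C^k_n)_n$ is null for each $k$, and a
null $z$ dominating all these sequences. Choose $n_0<n_1<\cdots$ with
$A_k\sd C^k_{n_k}\subseteq z_{n_k}$, and let $C_k=C^k_{n_k}$.

(2) The sets approximated by $\C$ form an algebra containing $\C$. If a sequence
$(A_k)$ of them increases to $A$, take $C_k$ as in (1). Since
$A\sd C_k\subseteq(A\setminus A_k)\cup(A_k\sd C_k)$, the set $A$ is approximated
as well. So the algebra is a $\gs$-algebra.
\end{proof}

The game $\mathcal G(I)$ is played by Adam and Eve. In round $n$ Adam offers a
clopen set $x_n$, and Eve either accepts or rejects it.
\begin{itemize}
\item If Eve accepts infinitely often, she wins exactly when the accepted offers
form a null sequence.
\item If Eve accepts only finitely often, she wins exactly when the sequence $x$
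of all offers is not null.
\end{itemize}
Definability enters only through the following lemma, proved in
Section~\ref{S.Eve}.

\begin{lemma}\label{L.Eve}
Under {\rm(a)} or {\rm(b)}, Eve has a winning strategy in $\mathcal G(I)$.
\end{lemma}

Fix such a strategy. A \emph{position} is a finite sequence of completed rounds in
which Eve has followed it. There are countably many positions; list them as
$p_0,p_1,\dots$. A clopen set is \emph{acceptable after} $p$ if it is accepted in
the last round of some position properly extending $p$. Let $\U_n$ consist of the
clopen sets that are acceptable after $p_j$ for every $j<n$, and let $\V_n$
consist of the Borel sets approximated by $\U_n$. The families $\V_n$ decrease,
and $\V_0$ contains every Borel set.

\begin{claim}\label{C.base}
The families $\V_n$ have the following properties.
\begin{itemize}
\item[\rm(A)] For every $n$, each null sequence has all but finitely many terms
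in $\V_n$.
\item[\rm(B)] If $A_n\in\V_n$ for all $n$, then $(A_n)$ has a null subsequence.
\end{itemize}
\end{claim}

\begin{proof}
If (A) fails for $n$, there is a null sequence $(A_k)$ with no term in $\V_n$.
Each $A_k$ is approximated by $\C$ and not by $\U_n$, hence by $\C\setminus\U_n$.
Lemma~\ref{L.approx}(1) then gives a null sequence of clopen sets
$C_k\notin\U_n$. After passing to a subsequence, there is one $j<n$ such that no
$C_k$ is acceptable after $p_j$. If Adam continues $p_j$ by offering
$C_0,C_1,\dots$, the strategy rejects them all and loses, a contradiction.

For (B), use Lemma~\ref{L.approx}(1) to find $C_n\in\U_n$ with $(A_n\sd C_n)$
null. After any given position, $C_n$ is acceptable for all large $n$. Adam can
therefore lead the play from position to position so that Eve accepts
$C_{n_0},C_{n_1},\dots$ in turn for some $n_0<n_1<\cdots$, possibly with other
sets in between. Eve wins this play, so $(C_{n_k})$ is null, and so is
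$(A_{n_k})$.
\end{proof}

For every $n$ there is $m>n$ such that the union of any two members of $\V_m$ is
in $\V_n$. Otherwise we could choose $A_m,B_m\in\V_m$ with
$A_m\cup B_m\notin\V_n$ for every $m$. As the families decrease, two applications
of (B) would give an infinite set of indices along which both $(A_m)$ and $(B_m)$
are null, and their unions would violate (A). Passing to a subsequence of
$(\V_n)$ that starts with $\V_0$ preserves (A) and (B), so we may also assume
\begin{itemize}
\item[(C)] if $A,B\in\V_{n+1}$, then $A\cup B\in\V_n$.
\end{itemize}

For a Borel set $A$ define
\[
\phi(A)=\inf\Bigl\{\sum_{i<k}2^{-n_i}:\ k\in\gw,\
A\subseteq\bigcup_{i<k}A_i,\ A_i\in\V_{n_i}\text{ for }i<k\Bigr\}.
\]
This function is monotone, subadditive and at most $1$. By (A) it tends to $0$
along every null sequence. Applied to constant sequences, this shows that $\phi$
vanishes on $I$. If $(A_n)$ decreases to $A$, then $(A_n\setminus A)$ is null, so
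$\phi(A)\leq\phi(A_n)\leq\phi(A)+\phi(A_n\setminus A)$ gives
$\phi(A_n)\to\phi(A)$. Thus $\phi$ is a Maharam submeasure.

Finally, suppose that $\phi(A)=0$ and $A\neq\emptyset$. Given $n$, take a cover of
$A$ as above with $\sum_{i<k}2^{-n_i}<2^{-n}$ and with $k$ least possible. By (C),
two sets with the same index could be merged without changing the sum, so we may
write $n<n_0<\dots<n_{k-1}$. By (C) and downward induction on $j$, the set
$A_j\cup\dots\cup A_{k-1}$ is in $\V_{n_j-1}$. The case $j=0$ shows that $A$ is
contained in some $B_n\in\V_n$. By (B) the sequence $(B_n)$ has a null
subsequence. All its terms contain $A$, so $A\in I$. This proves the theorem,
given Lemma~\ref{L.Eve}.

\section{Eve winning}\label{S.Eve}

Each case of Lemma~\ref{L.Eve} takes one more application of Lemma~\ref{L.dom}.
We give $\C$ the discrete topology and $\C^\gw$ the product topology.

\begin{lemma}\label{L.analytic}
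If $\N$ is analytic, then Eve has a winning strategy in $\mathcal G(I)$.
\end{lemma}

\begin{proof}
Let $f\colon\gw^\gw\to\N$ be a continuous surjection. Call $s\in\gw^{<\gw}$
\emph{good} if every member of $\N$ is dominated by $f(y)$ for some $y\supset s$.
The empty sequence is good. For each $t$ that is not good fix a counterexample
$x^t\in\N$.

Eve keeps a good node $s$, initially the empty one. She accepts the offer $x_n$
exactly when there is a good $t\supsetneq s$ such that $x_n\subseteq f(y)_n$ for
all $y\supset t$. In that event she replaces $s$ by the first such $t$ in a fixed
enumeration of $\gw^{<\gw}$.

If she accepts infinitely often, the union of her nodes is some $y\in\gw^\gw$, and
$x_n\subseteq f(y)_n$ for every accepted offer. Since $f(y)$ is null, she wins.

Suppose she accepts only finitely often, her final node is $s$, and yet $x\in\N$.
By Lemma~\ref{L.dom} and the goodness of $s$, there is $y\supset s$ such that
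$f(y)$ dominates $x$ and all the $x^t$. By the choice of the $x^t$, every initial
segment of $y$ is good. Take a round $n$, later than all her acceptances, with
$x_n\subseteq f(y)_n$. By continuity, a long enough initial segment
$t\supsetneq s$ of $y$ has $f(y')_n=f(y)_n$ for all $y'\supset t$. So she accepted
in round $n$, a contradiction.
\end{proof}

The next lemma needs no definability at all.

\begin{lemma}\label{L.Adam}
Adam has no winning strategy in $\mathcal G(I)$.
\end{lemma}

\begin{proof}
Suppose $\tau$ is one. For a finite sequence $a$ of answers, let $x^a$ be the
sequence of offers made by $\tau$ when Eve answers as in $a$ and rejects ever
after. Each $x^a$ is null because $\tau$ wins. Let $z$ be a null sequence
dominating all of them, and let Eve play against $\tau$ by accepting $x_n$ exactly
when $x_n\subseteq z_n$. If she accepted only finitely often, then $x$ would be
some $x^a$, and domination would make her accept all but finitely many offers. So
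she accepts infinitely often, and she wins because $z$ is null.
\end{proof}

The large cardinals are used through the following well-known theorem.

\begin{fact}[Martin--Steel, Woodin; see {\cite[\S32]{Ka}}]\label{F.AD}
If there are infinitely many Woodin cardinals below a measurable cardinal, then
every game of length $\gw$ on the integers with payoff set in $L(\R)$ is
determined.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{L.Eve}]
Assume (a). Identify $\C^\gw$, which is homeomorphic to $\gw^\gw$, with a
$G_\delta$ subset of $2^\gw$. Then
$G=\{(x,r)\in\C^\gw\times2^\gw:r\in\limsup_nx_n\}$ is a $G_\delta$ subset of
$2^\gw\times2^\gw$. Hence $\N=\{x\in\C^\gw:G_x\in I\}$ is analytic, and
Lemma~\ref{L.analytic} applies.

Assume (b). Once $\C$ is enumerated, $\mathcal G(I)$ is a game on the integers
whose payoff set is in $L(\R)$. It is determined by Fact~\ref{F.AD}, and by
Lemma~\ref{L.Adam} the winner is Eve.
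\end{proof}

\section{Concluding remarks}

For an arbitrary c.c.c.\ ideal, the determinacy of $\mathcal G(I)$ is exactly what
has to be added to weak distributivity.

\begin{corollary}
A c.c.c.\ $\gs$-ideal $I$ of Borel subsets of $2^\gw$ is the null ideal of a
Maharam submeasure if and only if $P_I$ is weakly distributive and
$\mathcal G(I)$ is determined.
\end{corollary}

\begin{proof}
If $P_I$ is weakly distributive and the game is determined, then Eve has a winning
strategy by Lemma~\ref{L.Adam}, and Section~\ref{S.proof} turns it into a
submeasure. Conversely, suppose that $I$ is the null ideal of $\phi$. We have seen
that $P_I$ is weakly distributive. Let Eve accept $x_n$ exactly when
$\phi(x_n)<2^{-k}$, where $k$ counts her earlier acceptances. If she accepts
infinitely often, the accepted offers form a null sequence by countable
subadditivity. If she accepts just $k$ times, then $\phi(x_n)\geq2^{-k}$ for all
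large $n$, so $\phi(\limsup_nx_n)\geq2^{-k}$ by continuity. Either way she wins.
\end{proof}

In particular, when $\N$ is projective, projective determinacy can replace the
large cardinal assumption in Theorem~\ref{main}.

\end{document}
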